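\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\cR{{\mathcal R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cK{{\mathcal K}}
\newcommand\cF{{\mathcal F}}
\newcommand\cA{{\mathcal A}}
\newcommand\we{\wedge}
\newcommand\ord{\operatorname{ord}}
\newcommand\curl{\operatorname{curl}}
\newcommand{\EW}{Einstein-Weyl }

\begin{document}

\title[The equivalence problem for 3D Einstein-Weyl structures]{The equivalence problem for Einstein-Weyl structures in 3D: sharp order and generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential invariants are known to separate three-dimensional \EW structures in general position. We treat all structures, however degenerate, near their regular points, and find the exact number of covariant derivatives of the curvature that Cartan's method requires. It is $2$ in Riemannian signature and $6$ in Lorentzian signature, and we determine all structures of order $6$. We also prove that the field of rational differential invariants is generated by three invariant derivations alone, both for the \EW equation and for the modified Manakov-Santini system.
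\end{abstract}

\maketitle

\section*{Introduction}

Let $[g]$ be a conformal class on a manifold $M$ and let $\nabla$ be a torsion-free connection with
\[
\nabla g=\omega\otimes g
\]
for a one-form $\omega$. The pair $([g],\nabla)$ is an \EW structure if the symmetric part of the Ricci tensor of $\nabla$ is proportional to $g$. Throughout the paper $\dim M=3$. In this dimension the structures depend on four functions of two variables \cite{Cartan}. They have a twistor description \cite{H}, and in Lorentzian signature they are locally given by solutions of the Manakov-Santini system \cite{MS,DFK}.

Kruglikov and Schneider \cite{KS} studied the local equivalence problem for these structures by means of the global Lie-Tresse theorem \cite{KL}. They proved that the rational differential invariants of the modified Manakov-Santini system are generated by one invariant $I_2$ and three invariant derivations, and they solved the equivalence problem for structures in general position. The invariants of \EW structures were counted in all dimensions in \cite{K}. Among the degenerate structures, the scalar-flat ones were found by Calderbank and Dunajski \cite{CD}. Those with recurrent curvature were classified, together with their invariants, by Dikarev, Galaev and Schneider \cite{DGS}.

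Our first aim is to remove the assumption of general position. Cartan's method applies to every structure on an open dense set of points, and the question is how many derivatives of the curvature it needs. For Lorentzian metrics the sharp answer is $7$ in dimension four \cite{MP} and $5$ in dimension three \cite{MW}. We know of no earlier answer for \EW structures. Karlhede's counting argument \cite{Ka} gives the upper bounds $5$ in Riemannian signature and $6$ in Lorentzian signature. We show that the sharp values are $2$ and $6$. The structures of order $6$ lie in a family that already appears in \cite{CD,KS,DGS}; what is new is that they have the maximal order and that no other structure does.

Our second aim is to lower the number of generating invariants from one to zero. The coefficients in the commutators of invariant derivations are themselves invariants, and they are a familiar tool for shortening lists of generators \cite{HO,KS}. We prove that here nothing else is needed.

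Section \ref{S1} sets up the problem and states the theorem on the order. Sections \ref{S2} and \ref{S3} prove it in the Riemannian and in the Lorentzian case. Section \ref{S4} deals with the generators, and is independent of Section \ref{S2}. Appendix \ref{A} contains a lemma on submanifolds of the four-sphere.

\section{The equivalence problem for \EW structures}\label{S1}

In this section the signature is arbitrary. All objects are smooth and all considerations are local. For equivalence of coframes we refer to \cite{O}.

\subsection{Setup of the problem}\label{S1.1}

Fix a constant metric $\eta_{ab}$, and let $P\to M$ be the $7$-dimensional bundle of frames in which some representative of $[g]$ has the matrix $\eta_{ab}$. It carries the tautological forms $\theta^a$ and the connection form $\alpha\delta^a_b+\phi^a_b$, where $\phi_{ab}=-\phi_{ba}$. Along a section adapted to $g$ we have $\alpha=-\frac12\omega$. We abbreviate $\theta^{ab}=\theta^a\we\theta^b$.

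In dimension three the curvature of $\nabla$ is determined by its Ricci tensor. The \EW condition says that the structure equations have the form \cite{Cartan}
\begin{equation}\label{SE}
\begin{gathered}
d\theta^a=-\alpha\we\theta^a-\phi^a_b\we\theta^b,\qquad d\alpha=F_{ab}\,\theta^{ab},\\
d\phi_{ab}+\phi_{ac}\we\phi^c_b=s\,\theta_a\we\theta_b+\theta_a\we F_{bc}\theta^c-\theta_b\we F_{ac}\theta^c .
\end{gathered}
\end{equation}
Here $F_{ab}=-F_{ba}$ is the Faraday form and $s$ is a constant multiple of the scalar curvature. We write $D$, or a semicolon, for the covariant derivative; for instance $Ds=ds-2s\alpha=s_{;a}\theta^a$. The Bianchi identities are
\begin{equation}\label{Bi}
F_{[ab;c]}=0,\qquad s_{;a}=-\eta^{bc}F_{ab;c}.
\end{equation}
Cartan proved that this system is involutive (see also \cite{B}). In particular, every value of $(s,F,DF)$ with $F_{[ab;c]}=0$ is attained by an analytic \EW structure.

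\subsection{The order of a structure}\label{S1.2}

Let $\cR_k$ be the map on $P$ formed by the components of $s,F,DF,\dots,D^kF$. By \eqref{Bi} it determines the first $k$ covariant derivatives of the whole curvature. Its rank $\rho_k$ is constant along the fibers of $P$, and $\rho_0\le\rho_1\le\dots\le7$.

A point of $M$ is \emph{regular} if all $\rho_k$ are constant in a neighborhood of it. For every structure the regular points form an open dense set. The \emph{order} at a regular point is
\[
\ord=\min\{k\ge1:\rho_k=\rho_{k-1}\}.
\]
The map $\cR_k$ takes a small neighborhood of a frame over a regular point onto a submanifold. The germ of this submanifold at the image of the frame is the \emph{$k$-th classifying manifold} at that frame.

We apply Cartan's equivalence theorem \cite[Chapters 8 and 14]{O} to the coframe $(\theta,\alpha,\phi)$. It states the following. Suppose that a structure has $\ord\le k$ at a regular point. Its germ is equivalent to the germ of another structure at a regular point if and only if their $k$-th classifying manifolds coincide at some frames over these points. Moreover, its local symmetry algebra has dimension $7-\rho_{k-1}$.

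\begin{theorem}\label{T1}
Consider any \EW structure in 3D at any regular point.
\begin{enumerate}
\item In Riemannian signature $\ord\le2$, and the value $2$ is attained.
\item In Lorentzian signature $\ord\le6$. Equality holds if and only if the structure is locally equivalent to
\begin{equation}\label{fam}
g=4\,dt\,dx-4\bigl(xy+\tfrac1{12}y^4+h(t)\bigr)dt^2-dy^2,\qquad\omega=4y\,dt
\end{equation}
at a point where $4hh''\neq5h'^2$. There exist non-equivalent structures of order $6$ with the same fifth classifying manifold.
\end{enumerate}
\end{theorem}

\begin{corollary}
Near regular points, Riemannian \EW structures are classified by their second classifying manifolds and have exactly $7-\rho_1$ independent symmetries. Lorentzian ones are classified by their sixth classifying manifolds, and outside the family \eqref{fam} by the fifth.
\end{corollary}

The restriction to regular points cannot be dropped; see the end of Section \ref{S3}.

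If $F\equiv0$ near a point, then $Ds=0$ and $\ord=1$. Since the ranks are constant near a regular point, we may pass to any smaller open set when we estimate them. In particular we may assume $F\neq0$.

\section{Riemannian signature}\label{S2}

In this section we prove part (1) of Theorem \ref{T1}. We suppose that $\rho_2>\rho_1$ on an open set of regular points and derive a contradiction. The open set will be shrunk without further notice.

\subsection{Reduction to a linear problem}\label{S2.1}

Take $\eta_{ab}=\delta_{ab}$ and use oriented frames. Put
\[
f=(F_{23},F_{31},F_{12}),\qquad T_{ki}=f_{i;k},\qquad \tau=T_{33},\qquad\kappa=T_{12}-T_{21}.
\]
Then \eqref{Bi} reads $T_{kk}=0$ and $Ds=-\curl f$.

Let $P'\subset P$ be the circle bundle on which $f=(0,0,1)$. The restriction of $s$ to $P'$ is a function on $M$. We have $\rho_0=4$ if $ds\ne0$, and $\rho_0=3$ if this function is constant. Writing $\beta=\phi_{12}$, we have on $P'$
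\begin{gather}
\phi_{13}=T_{k1}\theta^k,\qquad\phi_{23}=T_{k2}\theta^k,\qquad-2\alpha=T_{k3}\theta^k,\notag\\
ds=(T_{32}-T_{23}-sT_{13})\theta^1+(T_{13}-T_{31}-sT_{23})\theta^2-(\kappa+s\tau)\theta^3,\label{ds}\\
\begin{gathered}
d\alpha=2\theta^{12},\qquad d\phi_{13}+\beta\we\phi_{23}=s\theta^{13}+\theta^{23},\\
d\phi_{23}-\beta\we\phi_{13}=s\theta^{23}-\theta^{13}.
\end{gathered}\label{RSE}
\end{gather}
At these frames the Ricci identities are
\[
D\we Df=(s\theta^{13}+\theta^{23},\,s\theta^{23}-\theta^{13},\,-4\theta^{12}),\qquad D\we Ds=-4s\theta^{12}.
\]
Let $\Delta=\sum D_lD_l$. The first identity gives $\operatorname{div}\curl f=-2|f|^2$ and $\curl\curl f=2sf-\Delta f$. The second gives $\curl\curl f=4sf$. Thus we get the known relations (compare \cite[Lemma 1]{CD} for the first)
\begin{equation}\label{Lap}
\Delta s=2|f|^2,\qquad\Delta f=-2sf.
\end{equation}

Let $N$ be the local image of $\cR_1=(s,f,T)$. At a point of $P'$ put
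\[
W=\{\dot T:(0,0,\dot T)\text{ is tangent to }N\}.
\]
Equivalently, $W$ is the image under $dT$ of the kernel of $ds$ in the tangent space of $P'$. Since $\rho_1<\rho_2\le7$, we have
\begin{equation}\label{dimW}
\dim W=\rho_1-\rho_0\le6-\rho_0 .
\end{equation}
The space $W$ contains the infinitesimal rotation of $T$ about $f$, namely
\begin{equation}\label{V}
V=\begin{pmatrix}-T_{12}-T_{21}&T_{11}-T_{22}&-T_{23}\\ T_{11}-T_{22}&T_{12}+T_{21}&T_{13}\\ -T_{32}&T_{31}&0\end{pmatrix}.
\end{equation}
By \S\ref{S1.1} there are structures with $V\ne0$. For them $\rho_1>\rho_0$, so $\ord\ge2$. Hence only the upper bound needs a proof.

Because $\rho_2>\rho_1$, there is a vector tangent to the fiber of $\cR_1$ along which the derivative $\Phi_{lki}$ of $T_{ki;l}$ is non-zero. The quantities $T_{ki;l}-T_{li;k}$, $T_{ki;k}$ and $T_{kk;l}$ are functions of $(s,f)$. Therefore
\begin{equation}\label{Phi}
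\Phi_{lki}=\Phi_{kli},\qquad\Phi_{kki}=0,\qquad\Phi_{lkk}=0.
\end{equation}
The vector $(s_{;l},f_{;l},T_{;l})$ is the derivative of $\cR_1$ along a horizontal vector, so it is tangent to $N$. The tangent space of $N$ does not change along the fiber. Differentiating, we find that the matrices $\Phi_l=(\Phi_{lki})$ satisfy
\begin{equation}\label{inW}
\Phi_1,\Phi_2,\Phi_3\in W.
\end{equation}

\begin{lemma}\label{L1}
Let $\Phi\neq0$ satisfy \eqref{Phi}, and let $\Phi_1,\Phi_2,\Phi_3$ span a space $W_\Phi$ of dimension at most $2$. Then $\dim W_\Phi=2$, and there is a unit vector $X$ with the following properties. Every $U\in W_\Phi$ satisfies $U(X,\cdot)=0$ and is symmetric on $X^\perp$. The space $W_\Phi$ is stable under the rotation $J$ of $X^\perp$ by $\pi/2$, acting on the first argument.
\end{lemma}

\begin{proof}
Choose $X$ with $X^l\Phi_l=0$. By symmetry $\Phi_l(X,\cdot)=0$. For an orthonormal basis $e,e'$ of $X^\perp$, equations \eqref{Phi} give
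\[
\Phi_{e'}(e,\cdot)=\Phi_e(e',\cdot),\qquad\Phi_{e'}(e',\cdot)=-\Phi_e(e,\cdot).
\]
Thus $\Phi_{e'}=\pm J\Phi_e$, and $W_\Phi$ is a complex line for $J$. Finally, $\operatorname{tr}JU=0$ means that $U$ is symmetric on $X^\perp$.
\end{proof}

\subsection{The case $ds\neq0$}\label{S2.2}

By \eqref{dimW}, \eqref{inW} and Lemma \ref{L1} we have $W=W_\Phi$. Suppose that $V\equiv0$. Then $W$ is contained in the two-dimensional space of rotation-invariant trace-free tensors, and so equals it. This space contains $\operatorname{diag}(1,1,-2)$, contrary to the lemma. We may therefore assume $V\ne0$, and then $V,JV$ is a basis of $W$. There are two possibilities for $X$.

\medskip

{\bf 1.} Suppose that $X$ is parallel to $f$. The third row of $V$ vanishes, so $T_{31}=T_{32}=0$. With $\vartheta=\theta^1+i\theta^2$ we get
\[
\phi:=\phi_{13}+i\phi_{23}=A\vartheta+B\bar\vartheta,\qquad A=\tfrac12(-\tau+i\kappa),
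\]
and the structure equations give
\begin{equation}\label{cx}
d\vartheta=(i\beta-\alpha)\we\vartheta-\phi\we\theta^3,\qquad d\phi-i\beta\we\phi=(s-i)\,\vartheta\we\theta^3 .
\end{equation}
The variations of $(A,B)$ along $V$ and $JV$ are $(0,2iB)$ and $(0,\pm2B)$. Hence $A$ is a function of $s$. By \eqref{ds}, the $\vartheta\we\theta^3$-component of the second equation in \eqref{cx} is
\[
(\kappa+s\tau)A'-\tfrac i2\kappa A-|B|^2=s-i .
\]
So $|B|$ is a function of $s$ too, and its variation along $JV$ vanishes. This forces $B=0$.

Since $V\neq0$, we can now choose the frame so that $T_{23}=0$ and $Y=T_{13}\ne0$. Equations \eqref{cx} become
\[
A'ds-A\alpha+(A^2+s-i)\theta^3\equiv0\mod\vartheta .
\]
Modulo $\vartheta$ we have $ds\equiv-(s-i)Y\theta^1-(\kappa+s\tau)\theta^3$ and $-2\alpha\equiv Y\theta^1+\tau\theta^3$. The two components are therefore
\[
2(s-i)A'=A,\qquad(\kappa+s\tau)A'=\tfrac i2\kappa A+s-i .
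\]
Eliminating $A'$ gives $sA^2=-(s-i)^2$. But the first equation gives $A^2=c(s-i)$ with a constant $c$. Hence $cs=i-s$ on an interval, which is impossible.

\medskip

{\bf 2.} Suppose that $X$ is not parallel to $f$. Choose the section of $P'$ in which $X$ is proportional to $e_1-\chi e_3$ for some function $\chi$. Lower numerical indices on functions will denote derivatives along the frame $e_k$, and $\beta=\beta_k\theta^k$.

Applied to $V$, Lemma \ref{L1} gives
\begin{gather*}
T_{23}=0,\qquad T_{13}=T_{31}=:Y,\qquad T_{32}=:Z,\\
T_{11}-T_{22}=\chi Y,\qquad T_{12}+T_{21}=\chi Z .
\end{gather*}
Here $(Y,Z)\ne0$, because $V\neq0$. A non-zero multiple of $JV$ is
\[
V'=\begin{pmatrix}-\chi^2Y&-\chi^2Z&-\chi Y\\ -(1+\chi^2)Z&(1+\chi^2)Y&0\\ -\chi Y&-\chi Z&-Y\end{pmatrix}.
\]
The relations $T_{23}=0$ and $T_{13}=T_{31}$ hold identically on our section. They are preserved by $V'$ and not by $V$. Hence, on the section,
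\begin{equation}\label{line}
dT(\ker ds)=\R V' .
\end{equation}
By \eqref{ds},
\[
ds=(Z-sY)\theta^1-(\kappa+s\tau)\theta^3,
\]
so $e_2\in\ker ds$ and $e_2(T)=\ell V'$ for some function $\ell$. In particular
\[
Y_2=-\ell\chi Y,\qquad Z_2=-\ell\chi Z,\qquad\tau_2=-\ell Y,\qquad\kappa_2=\ell Z .
\]
The first structure equations are
\begin{align*}
d\theta^1&=-\beta\we\theta^2-\tfrac12\chi Y\theta^{13}-T_{21}\theta^{23},\\
d\theta^2&=\beta\we\theta^1+\tfrac12Y\theta^{12}-T_{12}\theta^{13}+\tfrac12\chi Y\theta^{23},\\
d\theta^3&=\kappa\theta^{12}-\tfrac12Y\theta^{13}-Z\theta^{23}.
\end{align*}
The forms $\omega=-2\alpha=Y\theta^1+\tau\theta^3$ and $ds+s\omega=Z\theta^1-\kappa\theta^3$ have the differentials $-4\theta^{12}$ and $ds\we\omega-4s\theta^{12}$. Note that $ds\we\omega$ is a multiple of $\theta^{13}$. Put $m=\beta_1-\ell\chi$ and $n=\beta_3-T_{21}-\ell$. Comparing the $\theta^{12}$- and $\theta^{23}$-components we obtain
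\[
Ym=\tau\kappa+4,\qquad Yn=\tau Z,\qquad Zm=4s-\kappa^2,\qquad Zn=-\kappa Z .
\]

Assume $Z\neq0$. Then $n=-\kappa$ and $\tau Z+\kappa Y=0$. Eliminating $m$ we get $4(sY-Z)=\kappa(\tau Z+\kappa Y)=0$. So $Z=sY$, whence $Y\neq0$ and $\kappa+s\tau=0$. This means $ds=0$, a contradiction.

Thus $Z\equiv0$ and $Y\ne0$. It follows that $n=0$, $\kappa^2=4s$ and $T_{12}=-T_{21}=\frac12\kappa$. As $ds\ne0$, we have $\kappa\neq0$, and
\[
\beta_3=\ell-\tfrac12\kappa,\qquad\kappa_3=-2-\tfrac12\kappa\tau .
\]
The $\theta^{23}$-component of the equation for $d\phi_{13}$ in \eqref{RSE} is
\[
\chi Y\beta_3+Y_2+\tfrac12\kappa T_{11}+\tfrac12\kappa_3-\tfrac14\kappa\chi Y=1 .
\]
We have $2T_{11}=\chi Y-\tau$ and $2T_{22}=-\chi Y-\tau$. After substitution $\ell$ cancels, and the equation becomes $\kappa T_{22}=2$. So $T_{22}$ is a function of $s$. This contradicts \eqref{line}, since $V'_{22}\ne0$.

\subsection{The case of constant $s$}\label{S2.3}

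Now $s/|f|$ is constant on $P$. Put $\cQ(T)=\sum_k(T_{k1}^2+T_{k2}^2)$. On $P'$ the second identity in \eqref{Lap} gives $\Delta|f|=\cQ(T)-2s$. The first one then gives $s(\cQ(T)-2s)=2$. Hence $s\neq0$ and
\begin{equation}\label{sphere}
\cQ(T)=2s+2/s .
\end{equation}

Define a matrix $S$ by the invertible substitution
\[
T_{k1}=S_{k1}-sS_{k2},\qquad T_{k2}=S_{k2}+sS_{k1},\qquad T_{k3}=S_{k3}.
\]
By \eqref{ds}, the conditions $ds=0$ and $T_{kk}=0$ say precisely that $S$ is symmetric and trace-free. On the space $S^2_0\R^3$ of such matrices the form $\cQ=(1+s^2)\sum_k(S_{k1}^2+S_{k2}^2)$ is positive definite. By \eqref{sphere} and \eqref{dimW}, the image of $S:P'\to S^2_0\R^3$ is a submanifold of dimension at most $3$ in a sphere, and $W$ is identified with its tangent space.

Make the same substitution in the last index of $\Phi$. By \eqref{Phi} and \eqref{inW} the result belongs to
\[
\mathcal C=\{C\in S^3_0\R^3:\ C_1,C_2,C_3\in W\}.
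\]
We claim that $\dim\mathcal C\le1$ on an open set. By Proposition \ref{PA} we may assume that $W\otimes\C$ contains no tensor $\xi\otimes\xi$ with $\xi\neq0$ null. Restriction of polynomials to the null conic identifies the dual space of $S^k_0\C^3$ with the space of binary forms of degree $2k$. The annihilator of $W$ is then a space of binary quartics, of dimension at least $2$, without a common zero. So it contains two coprime quartics. Their products with binary quadratic forms annihilate $\mathcal C$, and they span a $6$-dimensional subspace of the $7$-dimensional space of sextics. This proves the claim.

The space $\mathcal C$ does not change along a fiber of $\cR_1$. Hence on such a fiber $T_{;l}=T^0_l+\sigma\Phi_l$, where $T^0_l$ and $\Phi_l$ are constant and $\sigma$ is a non-constant function. On all of $P$, relation \eqref{sphere} has the form
\[
|f|^2|T|^2-\sum_k(T_{ki}f_i)^2=c\,|f|^5
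\]
with a constant $c$. Apply $\Delta$ to it. By \eqref{Lap} and the Ricci identities, $\Delta f$ and $\Delta T$ are functions of $\cR_1$. So on $P'$ we get
\[
2\sum_l\cQ(T_{;l})+(\text{terms of degree at most one in }DT)=0,
\]
with coefficients that are functions of $\cR_1$. On the fiber this is a quadratic equation for $\sigma$ with constant coefficients. Its leading coefficient is $2\sum_l\cQ(\Phi_l)>0$, so $\sigma$ is locally constant. This contradiction finishes the proof of part (1) of Theorem \ref{T1}.

\section{Lorentzian signature}\label{S3}

In this section we prove part (2) of Theorem \ref{T1}.

\subsection{Structure equations in a null frame}\label{S3.1}

Let $g=2\theta^1\theta^3-(\theta^2)^2$, and put $\beta=\phi^1_1$, $\gamma=\phi^1_2$, $\delta=\phi^2_1$ and $(p,q,r)=(F_{12},F_{13},F_{23})$. Equations \eqref{SE} become
\begin{equation}\label{LSE}
\begin{aligned}
d\theta^1&=-(\alpha+\beta)\we\theta^1-\gamma\we\theta^2,\\
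d\theta^2&=-\delta\we\theta^1-\alpha\we\theta^2-\gamma\we\theta^3,\\
d\theta^3&=-\delta\we\theta^2-(\alpha-\beta)\we\theta^3,\\
d\alpha&=2(p\theta^{12}+q\theta^{13}+r\theta^{23}),\\
d\beta+\gamma\we\delta&=p\theta^{12}+s\theta^{13}-r\theta^{23},\\
d\gamma+\beta\we\gamma&=(q-s)\theta^{12}+r\theta^{13},\\
d\delta-\beta\we\delta&=p\theta^{13}+(s+q)\theta^{23}.
\end{aligned}
\end{equation}
The covariant derivatives are
\begin{gather*}
Dp=dp-(2\alpha+\beta)p-\delta q,\qquad Dq=dq-2\alpha q-\delta r-\gamma p,\\
Dr=dr-(2\alpha-\beta)r-\gamma q,
\end{gather*}
and \eqref{Bi} reads
\begin{equation}\label{LBi}
q_{;2}=p_{;3}+r_{;1},\quad s_{;1}=p_{;2}-q_{;1},\quad s_{;2}=p_{;3}-r_{;1},\quad s_{;3}=q_{;3}-r_{;2}.
\end{equation}

If $F\ne0$, the $CO(2,1)$-orbit of $(s,F)$ has dimension $3$, except when $s=0$ and $F$ is null; then it has dimension $2$. The ranks increase strictly until they stabilize, so
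\[
\ord\le8-\rho_0\le6 .
\]
Equality holds if and only if $\rho_k=k+2$ for $0\le k\le5$.

\begin{proposition}\label{P1}
If $\rho_0=2$ and $\rho_1=3$ near a point, then the structure has the form \eqref{fam} near this point.
\end{proposition}

\begin{proof}
Since $\rho_0=2$, the form $F$ does not vanish on any open set, so $s\equiv0$ and $F$ is null. The local image of $\cR_0$ is a smooth surface in the null cone, so it misses the vertex. Thus $F\ne0$ everywhere.

Let $P'\subset P$ be the $5$-dimensional subbundle on which $(p,q,r)=(0,0,1)$. On it $Dp=0$, $Dq=-\delta$ and $Dr=\beta-2\alpha$. By \eqref{LBi} there are functions $b,c$ with
\[
\delta=-c\,\theta^3,\qquad\beta=2\alpha+c\,\theta^2+b\,\theta^3,
\]
and then $d\theta^3=\alpha\we\theta^3$. The equations for $d\delta$ and $d\beta$ give
\begin{align*}
dc&=c\,\alpha+c^2\theta^2+c_3\theta^3,\\
db&\equiv-b\,\alpha+2c\,\gamma+c^2\theta^1+(c_3-5)\theta^2\mod\theta^3
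\end{align*}
for some function $c_3$. Where $c\neq0$ the forms $db,dc$ are independent, and so $\rho_1\ge4$. Hence $c\equiv0$.

The form $\theta^3$ is integrable, so there is a section of $P'$ with $\theta^3=dt$. Then $\alpha=-2y\,dt$ for some function $y$. From $d\alpha=2\theta^{23}$ we get $\theta^2\equiv-dy$ modulo $dt$, and a null rotation makes $\theta^2=-dy$. The equation for $db$ shows that $b-5y=k(t)$. Replacing $t$ by $\tilde t(t)$ replaces $k$ by $(k+\frac52\tilde t''/\tilde t')/\tilde t'$. We may therefore assume $b=5y$, that is $\beta=y\,dt$. This fixes $t$ up to an affine change.

The equation for $d\theta^2$ gives
\[
\gamma=2y\,dy+2(x+\tfrac13y^3)\,dt
\]
for some function $x$. The equation for $d\gamma$ gives $\theta^1=2(dx-v\,dt)$ for some function $v$, so $t,x,y$ are coordinates. The equation for $d\theta^1$ gives $v_x=y$ and $v_y=x+\frac13y^3$. Thus $v=xy+\frac1{12}y^4+h(t)$, which is \eqref{fam}.
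\end{proof}

\subsection{Some particular \EW spaces}\label{S3.2}

For every $h$ the forms just obtained satisfy \eqref{LSE}, so \eqref{fam} is an \EW structure. It remains to compute its ranks.

Let $\mu\neq0$ and $z$ be the parameters of the scaling and of the null rotation that preserve $(p,q,r)=(0,0,1)$. In the coordinates $(t,x,y,z,\mu)$ on $P'$ we have
\begin{gather*}
\theta^1=\mu^{-3}\bigl(2dx-z\,dy+(\tfrac12z^2-2v)dt\bigr),\qquad\theta^2=\mu^{-1}(z\,dt-dy),\qquad\theta^3=\mu\,dt,\\
\alpha=\mu^{-1}d\mu-2y\,dt,\qquad\gamma=\mu^{-2}\bigl(2y\,dy-dz+(2x-yz+\tfrac23y^3)dt\bigr),
\end{gather*}
and $\delta=0$, $b=5y/\mu$. The vector fields dual to $\theta^a$ in this coframe are
\begin{gather*}
e_1=\tfrac12\mu^3\partial_x,\qquad e_2=-\mu\bigl(\partial_y+\tfrac12z\partial_x+2y\partial_z\bigr),\\
e_3=\mu^{-1}\bigl(\partial_t+(v+\tfrac14z^2)\partial_x+z\partial_y+(2x+yz+\tfrac23y^3)\partial_z+2y\mu\partial_\mu\bigr).
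\end{gather*}
Put
\[
w_1=y/\mu,\qquad w_2=z/\mu^2,\qquad w_3=x/\mu^3,\qquad w_k=h^{(k-4)}(t)/\mu^k\quad(k\ge4).
\]
Both $e_1$ and $e_2$ preserve each ring $\R[w_1,\dots,w_k]$, and
\begin{align*}
e_3w_1&=w_2-2w_1^2,\\
e_3w_2&=2w_3-3w_1w_2+\tfrac23w_1^3,\\
e_3w_3&=w_4-5w_1w_3+\tfrac14w_2^2+\tfrac1{12}w_1^4,\\
e_3w_k&=w_{k+1}-2k\,w_1w_k\qquad(k\ge4).
\end{align*}

The only non-zero value of a connection form on the fields $e_a$ is $\beta(e_3)=b$. So the covariant derivative of a tensor component is its derivative along $e_a$, plus a constant multiple of $b$ times that component. We start from $r_{;3}=b=5w_1$ and use induction. The components of $D^kF$ on $P'$ are polynomials in $w_1,\dots,w_k$. The component $r_{;3\dots3}$ is a non-zero multiple of $w_k$ plus a polynomial in $w_1,\dots,w_{k-1}$.

Thus $\cR_k|_{P'}$ and $(w_1,\dots,w_k)$ are polynomial functions of each other, with polynomials independent of $h$. In particular
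\[
\rho_k=2+\operatorname{rank}(w_1,\dots,w_k).
\]
The functions $w_1,w_2,w_3,t,\mu$ are coordinates on $P'$, and
\[
dw_4\we dw_5=\mu^{-10}(4hh''-5h'^2)\,dt\we d\mu .
\]
Therefore $(\rho_0,\dots,\rho_5)=(2,3,4,5,6,7)$ exactly where $4hh''\neq5h'^2$.

Finally, take $h=e^t$ and $h=1+t$, and the frame $t=x=y=z=0$, $\mu=1$. In both cases $(w_1,\dots,w_5)$ is a local diffeomorphism that takes this frame to $(0,0,0,1,1)$. By equivariance, the fifth classifying manifolds coincide. But $w_6$ vanishes nowhere for the first structure and identically for the second, so the structures are not equivalent. Theorem \ref{T1} is proved.

\medskip

The same family shows that regularity is needed. Let $h$ be a smooth sum of bump functions whose disjoint supports accumulate at $t=0$. Let $\tilde h$ be obtained by shifting the bumps slightly. Then the frame above has arbitrarily small neighborhoods on which $\cR_k$ has the same image for both structures, for all $k$. An equivalence must preserve the set $\{w_4\ne0\}$, and it is affine in $t$ by the proof of Proposition \ref{P1}. So the two germs are not equivalent if the shifts are chosen so that no dilation matches the supports near $t=0$.

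\section{Generators of the differential invariants}\label{S4}

Let $\nabla_1,\nabla_2,\nabla_3$ be independent invariant derivations of a field $\cA$ of rational differential invariants, and write $[\nabla_i,\nabla_j]=c_{ij}^k\nabla_k$. Denote by $\cK$ the smallest subfield of $\cA$ that contains $\R$ and all $c_{ij}^k$ and is closed under the $\nabla_i$. We say that $\cA$ is \emph{generated by the derivations alone} if $\cK=\cA$.

\subsection{The \EW equation}\label{S4.1}

Here the signature is arbitrary, and the pseudogroup consists of all local diffeomorphisms and rescalings of $g$. Evaluate $s$ in a frame adapted to $g$. Where $s\ne0$, the pair
\[
\hat g=s\,g,\qquad\hat\omega=\omega+ds/s
\]
does not depend on the choice of $g$, and it depends rationally on the jets of $(g,\omega)$. Let $A\xi=\iota_{\xi^\sharp}d\omega$ be the skew endomorphism of $T^*M$ defined by means of $\hat g$. Put
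\begin{gather*}
\xi_j=A^j\hat\omega,\qquad m_j=\hat g(\xi_j,\xi_j),\qquad\lambda=-\tfrac12\operatorname{tr}A^2,\\
\vartheta^1=\xi_0,\qquad\vartheta^2=\xi_1+m_0\xi_0,\qquad\vartheta^3=\xi_2+\lambda\xi_0 .
\end{gather*}

\begin{theorem}\label{T2}
The forms $\vartheta^i$ constitute an invariant horizontal coframe on a Zariski open set of jets. The field of rational differential invariants of \EW structures is generated by the dual derivations alone.
\end{theorem}

\begin{proof}
Since $A$ is skew and $A^3=-\lambda A$, the Gram matrix of $\xi_0,\xi_1,\xi_2$ is
\[
\begin{pmatrix}m_0&0&-m_1\\0&m_1&0\\-m_1&0&\lambda m_1\end{pmatrix}.
\]
Its determinant $m_1^2(\lambda m_0-m_1)$ is generically non-zero. Indeed, $\hat\omega=Ds/s$, and the values of $s,F,Ds$ at a point are arbitrary by \S\ref{S1.1}.

The image of $A$ is spanned by $\xi_1,\xi_2$, and $A\xi_1=\xi_2$. Hence $d\omega=m_1^{-1}\xi_1\we\xi_2$, that is
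\[
d\vartheta^1=m_1^{-1}\bigl(\lambda\,\vartheta^1\we\vartheta^2-m_0\,\vartheta^1\we\vartheta^3+\vartheta^2\we\vartheta^3\bigr).
\]
So $m_0,m_1,\lambda\in\cK$, and the coefficients of $\hat g$ and $\hat\omega$ in the coframe $\vartheta^i$ belong to $\cK$.

In the exponential coordinates of the dual frame, the Taylor coefficients of $\vartheta^i$ are polynomials in the $c_{ij}^k$ and their derivatives. So all jets of $(\hat g,\hat\omega)$ in these coordinates lie in $\cK$. A rational invariant equals its value on these jets, and therefore lies in $\cK$.
\end{proof}

\subsection{The modified Manakov-Santini system}\label{S4.2}

By \cite{DFK}, a Lorentzian \EW structure can locally be written as
\begin{equation}\label{shape}
\begin{aligned}
g&=4\,dt\,dx+2u\,dt\,dy-(u^2+4v)dt^2-dy^2,\\
\omega&=(uu_x+2u_y+4v_x)dt-u_xdy,
\end{aligned}
\end{equation}
where $(u,v)$ solves the system $\mathcal E=\{E_1=E_2=0\}$ with
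\begin{align*}
E_1&=u_{tx}+vu_{xx}+uu_{xy}+u_xv_x+u_xu_y-u_{yy},\\
E_2&=v_{tx}+vv_{xx}+uv_{xy}+v_x^2-u_xv_y+2u_yv_x-v_{yy}.
\end{align*}
Now let $\cA$ be the field of rational invariants of the point symmetry pseudogroup $\mathcal G$ of $\mathcal E$. We use the following results of \cite[\S\S3.2--3.3]{KS}. The field $\cA$ is generated by the invariant
\[
I_2=u_x^{-4}\bigl(u_x^2u_{xy}+u_xu_{xx}v_x+u_{xx}u_{yy}-u_{xy}^2\bigr)
\]
together with the derivations
\begin{gather*}
\nabla_1=\frac{u_x}{u_{xx}}D_x,\qquad\nabla_2=\frac{u_{xy}}{u_xu_{xx}}D_x-\frac1{u_x}D_y,\\
\nabla_3=u_x^{-3}\Bigl(u_{xx}D_t+\bigl((vu_x)_x+u_{yy}\bigr)D_x+(uu_x-2u_y)_xD_y\Bigr).
\end{gather*}
In the dual coframe $\alpha^i$, where $\alpha^3=u_x^3u_{xx}^{-1}dt$, the representative $g'=u_x^2g$ and its one-form are
\begin{equation}\label{gprime}
g'=4\alpha^1\alpha^3-(\alpha^2-\alpha^3)^2+4I_2(\alpha^3)^2,\qquad\omega'=2\alpha^1+\alpha^2+(4I_2-1)\alpha^3 .
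\end{equation}

We show that the generator $I_2$ is superfluous.

\begin{theorem}\label{T3}
The field of rational $\mathcal G$-invariants on $\mathcal E$ is generated by the derivations $\nabla_1,\nabla_2,\nabla_3$ alone.
\end{theorem}

The idea is that the \EW equation for \eqref{gprime} determines $I_2$ once the coframe is given. We first write this equation for a slightly wider ansatz.

\begin{lemma}\label{L2}
Let $u,v,\psi$ be arbitrary functions, and let $g,\omega$ be given by \eqref{shape}. If $(g,\omega+4\psi\,dt)$ is Einstein-Weyl, then
\begin{gather*}
\psi_x=0,\qquad E_1+u_x\psi-2\psi_y=0,\\
E_2+\psi_t+u\psi_y+\psi(2u_y+3v_x+2\psi)=0 .
\end{gather*}
\end{lemma}

\begin{proof}
In the coframe $\theta^1=2(dx-v\,dt)$, $\theta^2=dy-u\,dt$, $\theta^3=dt$, the first three equations of \eqref{LSE} give
\begin{align*}
\alpha&=\tfrac12u_x\theta^2-(u_y+2v_x+2\psi)\theta^3,&\beta&=\tfrac14u_x\theta^2+(u_y+v_x+2\psi)\theta^3,\\
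\gamma&=\tfrac34u_x\theta^1-2(v_x+\psi)\theta^2-2v_y\theta^3,&\delta&=\tfrac14u_x\theta^3 .
\end{align*}
From $d\alpha$ and $d\delta$ we find
\begin{gather*}
p=\tfrac18u_{xx},\qquad q=-\tfrac14(u_{xy}+2v_{xx}+2\psi_x)-\tfrac18u_x^2,\qquad s+q=\tfrac14u_{xy}-\tfrac1{16}u_x^2,\\
r=-\tfrac12(u_{yy}+2v_{xy}+2\psi_y)-\tfrac14(u_{tx}+vu_{xx}+uu_{xy}+u_xu_y).
\end{gather*}
The three equations of the lemma are, in order, the $\theta^{13}$- and $\theta^{23}$-components of the equation for $d\beta$ and the $\theta^{23}$-component of the equation for $d\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We must show that $I_2\in\cK$. Let $\cF$ be the field of rational functions on the infinite prolongation of $\mathcal E$. Solving $\mathcal E$ for $u_{yy},v_{yy}$, we see that $\cF$ is freely generated by $t,x,y$ and the derivatives of $u,v$ that contain at most one differentiation in $y$. In particular, the kernel of $D_x$ in $\cF$ is $\R(t,y)$.

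Suppose that $I_2\notin\cK$. Then $J=1\otimes I_2-I_2\otimes1$ is a non-zero element of $\cF\otimes_\cK\cA$. The $\nabla_i$ act on this ring with the same commutation relations. In characteristic zero the ring is reduced, and its minimal prime ideals are stable under derivations. Choose a minimal prime that does not contain $J$, and let $\Omega\supset\cF$ be the fraction field of the quotient. The operators $D_t,D_x,D_y$ are $\cF$-linear combinations of the $\nabla_i$, so they extend to commuting derivations of $\Omega$.

The \EW equation for \eqref{gprime} is a system of differential polynomial equations in $I_2$ with coefficients in $\cK$. Hence it is also satisfied by $1\otimes I_2=I_2+J$. Put
\[
\varphi=Ju_x^4/u_{xx}^2,\qquad\psi=(u_x\varphi)_x/u_x .
\]
After division of the metric by $u_x^2$, the pair \eqref{gprime} with $I_2+J$ in place of $I_2$ becomes
\[
\bigl(g+4\varphi\,dt^2,\ \omega+4\varphi u_{xx}u_x^{-1}dt\bigr).
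\]
This is the pair of Lemma \ref{L2} with $v-\varphi$ in place of $v$. The computation in that lemma is purely algebraic, so it is valid in $\Omega$.

We have $E_1(u,v-\varphi)=-u_x\psi$, so the first two equations of the lemma give $\psi_x=\psi_y=0$. Then $k=u_x\varphi-u\psi$ satisfies $k_x=0$. The third equation reads
\[
-L\varphi+(\varphi\varphi_x)_x+\psi_t+\psi(2u_y+3v_x-3\varphi_x+2\psi)=0,
\]
where
\[
L\varphi=\varphi_{tx}+(v\varphi)_{xx}+u\varphi_{xy}-u_x\varphi_y+2u_y\varphi_x-\varphi_{yy}.
\]
Substituting $\varphi=(k+u\psi)/u_x$ we obtain a relation
\begin{multline}\label{rel}
kG_1+\psi G_2+k_tG_3+k_yG_4+k_{yy}G_5+\psi_tG_6\\ +k^2G_7+k\psi G_8+\psi^2G_9=0 .
\end{multline}
Here all $G_j$ lie in $\cF$, and their coefficients are annihilated by $D_x$. The elements $G_3,\dots,G_9$ involve only $u,u_x,u_y,u_{xx},u_{xy},u_{xxx}$, while
\[
G_1=-L(1/u_x),\qquad G_2=-L(u/u_x)+2u_y+3v_x .
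\]
The generator $v_{xx}$ of $\cF$ enters $G_1$ and $G_2$ in two ways: through the term $(v\varphi)_{xx}$, and through $u_{xyy}=u_xv_{xx}+\dots$ in the term $\varphi_{yy}$. The two contributions are equal, and
\[
\partial G_1/\partial v_{xx}=-2/u_x,\qquad\partial G_2/\partial v_{xx}=-2u/u_x .
\]
So every relation $\sum c_jG_j=0$ with $c_j\in\R(t,y)$ has $c_1+uc_2=0$, that is $c_1=c_2=0$.

By the Wronskian criterion, $\cF$ and the kernel of $D_x$ in $\Omega$ are linearly disjoint over $\R(t,y)$. Thus \eqref{rel} is a linear combination of relations with coefficients in $\R(t,y)$, and so $k=\psi=0$. Hence $J=0$ in $\Omega$, a contradiction.
\end{proof}

Theorems \ref{T2} and \ref{T3} concern different equivalence relations. For example, $u=-4x/y$, $v=-3x^2/y^2$ solves $\mathcal E$, and the formulas in the proof of Lemma \ref{L2} give $p=q=r=s=0$. So this solution defines the flat structure, as does $u=v=0$. The two solutions are not $\mathcal G$-equivalent, because the condition $u_x=0$ is $\mathcal G$-invariant \cite{KS}.

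\appendix
\section{Submanifolds tangent to the null quartic}\label{A}

Let $\langle\cdot,\cdot\rangle$ be any Euclidean inner product on the five-dimensional space $S^2_0\R^3$, extended bilinearly to the complexification. A vector $\xi\in\C^3$ is called null if $\sum\xi_i^2=0$.

\begin{proposition}\label{PA}
Let $N$ be a submanifold of dimension at most $3$ in a sphere centered at $0$ in $S^2_0\R^3$. Consider the set of points where the complexified tangent space of $N$ contains $\xi\otimes\xi$ for some null $\xi\neq0$. This set is closed and has empty interior.
\end{proposition}

\begin{proof}
The set is closed because the null conic is compact. Suppose that it has an interior point.

A quadratic parametrization $\xi(\zeta)$ of the conic gives the rational normal quartic $z(\zeta)=\xi(\zeta)\otimes\xi(\zeta)$. It spans $S^2_0\C^3$ and has no real points. Denote the position vector of $N$ by $S$. If $z(\zeta)$ is tangent to $N$, then $\zeta$ is a root of the non-zero quartic $\langle S,z(\zeta)\rangle$. After shrinking $N$ and choosing the affine parameter suitably, we may assume that $\zeta$ is a smooth function. Then $z=z(\zeta)$ and $\bar z$ are complex vector fields on $N$. Write $z'=dz/d\zeta$.

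Differentiating $\langle S,z\rangle=0$ along a tangent vector $X$ gives
\begin{equation}\label{A1}
\langle X,z\rangle+\langle S,z'\rangle\,X(\zeta)=0 .
\end{equation}
Taking $X=\bar z$ we see that $\langle S,z'\rangle\neq0$ and $\bar z(\zeta)\ne0$. The tangent lines of a rational normal quartic at two distinct points are skew, so $z,z',\bar z,\overline{z'}$ are independent. Hence
\[
[z,\bar z]=z(\bar\zeta)\,\overline{z'}-\bar z(\zeta)\,z'
\]
does not lie in $\Pi=\operatorname{span}(z,\bar z)$. Consequently $\dim N=3$, and $z,\bar z,[z,\bar z]$ is a frame.

Let $\nu$ be a unit normal of $N$ in the sphere. Differentiating $\langle\nu,z\rangle=0$ and comparing with \eqref{A1} we get
\[
\langle d\nu(X),z\rangle=\lambda\langle X,z\rangle,\qquad\lambda=\langle\nu,z'\rangle/\langle S,z'\rangle .
\]
The operator $d\nu$ is real and self-adjoint. So $\lambda$ is real and $d\nu=\lambda$ on $\Pi$. It follows that
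\[
(d\nu-\lambda)[z,\bar z]=z(\lambda)\,\bar z-\bar z(\lambda)\,z .
\]
The left-hand side is orthogonal to $\Pi$ and the right-hand side lies in $\Pi$, so both vanish. Thus $\lambda$ is constant and $d\nu=\lambda$ on the whole tangent space.

Therefore $\nu-\lambda S$ is a constant non-zero vector orthogonal to $z(\zeta)$. So $\zeta$ is a root of a fixed non-zero quartic, and is locally constant. This contradicts $\bar z(\zeta)\ne0$.
\end{proof}

\end{document}
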